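# A sharp logarithmic accuracy-resolution trade-off for quantum clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clock whose ticks are memoryless decays of rate at most $\Gamma$ has accuracy $N\le\Gamma^2/\nu^2$ at resolution $\nu$. We strengthen this trade-off for every finite-dimensional Markovian clock by a term that is logarithmic in $N$ and involves the total decay rate of the clock. For coherent clocks with one decay channel, the optimal accuracy is $(1+o(1))\,\Gamma^2/[\nu^2\ln^2(\Gamma/\nu)]$, however large the dimension and energy may be. With $r\le\Gamma/\nu$ channels, the optimal value of $\Gamma^2/(\nu^2N)-1$ is of exact order $\ln^2(\Gamma/\nu)/r^2$. Such clocks can therefore saturate the quadratic trade-off asymptotically if and only if $r$ grows faster than $\ln(\Gamma/\nu)$.

---

Every ticking clock leaves a record through irreversible events, and the randomness of these events limits its performance. If the time between two ticks has mean $\mu$ and standard deviation $\sigma$, the *resolution* is $\nu=1/\mu$ and the *accuracy* is $N=\mu^2/\sigma^2$ [1]. Meier, Schwarzhans, Erker and Huber [2] proved that memoryless ticks of rate at most $\Gamma$ obey

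$$N\le \Gamma^2/\nu^2. \tag{1}$$

They asked how closely this bound can be approached, and with which resources.

Other known limits constrain the dimension [3,4] or are kinetic uncertainty relations [5–7]. Constructions have meanwhile moved towards Eq. (1). A ring of spins with one decay channel reaches approximately $N\propto\nu^{-4/3}$ [8]. Most recently, Nelmes *et al.* [9] optimized spin chains with a single sink and reported the full scaling $N\propto\nu^{-2}$ on numerical evidence.

This letter shows that Eq. (1) omits a logarithmic cost, and determines that cost. Let $V\ge0$ be the operator that generates the ticks, so that $\Gamma=\|V\|$. Define the *total decay rate* $\Lambda=\operatorname{tr}V+\kappa$, where $\kappa\ge0$ is the contraction rate of the clockwork, given in Eq. (7). It vanishes for Hamiltonian clockworks and, more generally, for unital ones.

**Theorem 1 (Logarithmic trade-off).** *Every finite-dimensional Markovian clock satisfies*

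$$h_n\sqrt N\le\frac{\Lambda}{\nu},\qquad h_n=\sum_{k=1}^n\frac1k,\quad n=\Big\lceil\frac{\sqrt N-1}{2}\Big\rceil, \tag{2}$$

*where $h_n\ge\ln[(1+\sqrt N)/2]$. If $N\ge36$, it also satisfies*

$$\frac1N\ \ge\ \frac{\nu^2}{\Gamma^2}+\frac{\nu^2}{\Lambda^2}\Big(\frac1{36}\ln\frac N{36}\Big)^2. \tag{3}$$

Equation (3) is strictly stronger than Eq. (1) for every clock with $N>36$. For a coherent clock with one channel we have $\Lambda=\Gamma$, and Eq. (2) improves on Eq. (1) by the unbounded factor $h_n^2$.

The leading constant in Eq. (2) and the order of the correction in Eq. (3) are optimal. To state this, let $N_r(x)$ be the supremum of $N$ over all clocks with a unital clockwork, $\operatorname{rank}V\le r$ and $\Gamma/\nu\le x$. The dimension, the Hamiltonian and the initial state are unrestricted.

**Theorem 2 (Optimal accuracy with $r$ channels).** *If $x\to\infty$ and $r=o(\ln x)$, then*

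$$N_r(x)=(1+o(1))\,\frac{r^2x^2}{\ln^2x}. \tag{4}$$

*Moreover, there are absolute constants $c,C,x_0>0$ such that, for $x\ge x_0$ and $1\le r\le x$,*

$$1+c\,\frac{\ln^2x}{r^2}\ \le\ \frac{x^2}{N_r(x)}\ \le\ 1+C\,\frac{\ln^2x}{r^2}. \tag{5}$$

*Both statements also hold if only purely Hamiltonian clockworks with independent, identically distributed ticks are allowed.*

*The cost of concentrating a tick.* The following picture explains the logarithm, although the proofs do not rely on it. Before it ticks, an accurate clock passes through about $\sqrt N/2$ distinguishable states. Each of them must be emptied within a time of about $\mu$. The probability left behind can be at most about $1/N$, since a remainder that survives for another period would dominate the variance. The determinant of the survival operator must therefore fall to roughly $N^{-\sqrt N/2}$. It cannot fall faster than $e^{-\Lambda t}$, which suggests $\Lambda\mu\gtrsim\sqrt N\ln\sqrt N$.

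This is a time-domain relative of the Bode–Fano limit on broadband absorption [10]. The use of time-shifted conditional states as a distinguishable family goes back to Yang and Renner [4].

*Model.* We use the model of Ref. [2]. On a space of finite dimension $d$, the unnormalized state conditioned on no tick evolves as

$$\dot\rho=\mathcal L(\rho)-\tfrac12\{V,\rho\},\qquad V=\sum_jJ_j^\dagger J_j. \tag{6}$$

The jumps $J_j$ are the ticks. The clockwork $\mathcal L$ is any time-independent, trace-preserving Lindblad generator. The state $\rho(0)$ is arbitrary, so the results apply to each interval between successive ticks. The tick time $T$ has survival probability $S(t)=\operatorname{tr}\rho(t)$. We assume that the tick eventually occurs, so that $S$ decays exponentially.

By the number of channels we mean the rank of $V$. The model may first be restricted to any invariant subspace that supports $\rho(0)$.

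The contraction rate of the clockwork is

$$\kappa=\sup_{A>0}\big(-\operatorname{tr}[A^{-1}\mathcal L^\dagger(A)]\big). \tag{7}$$

This is a matrix version of the Donsker–Varadhan functional [11], evaluated on the identity. Appendix A shows that $\kappa$ is finite, and that $\kappa=0$ whenever $\mathcal L(\mathbb 1)=0$. Dephasing and infinite-temperature noise therefore do not help a clock evade the logarithm.

*Ticking statistics.* Let $\mathcal G=\mathcal L^\dagger-\frac12\{V,\cdot\}$, and let $E(t)=e^{t\mathcal G}(\mathbb 1)$ be the survival operator. The first two moments of the tick time are represented by

$$M=\int_0^\infty E(t)\,dt,\qquad B=2\int_0^\infty tE(t)\,dt. \tag{8}$$

Appendix B explains why these integrals may be assumed to converge. Let $0<y_1\le\dots\le y_d$ be the eigenvalues of $Y=M^{-1/2}BM^{-1/2}$, and put $y_0=0$. These numbers are times, and they have two properties (Lemmas 2 and 3):

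- (a) They obey the sum rule $\sum_{j=1}^d2/y_j\le\Lambda$.
- (b) Every $z\in[\sigma,\mu]$ lies within $\sigma$ of one of $y_0,\dots,y_d$.

*Proof of Eq. (2).* The integer $n$ counts the $k\ge1$ with $(2k-1)\sigma<\mu$. We claim that $y_k\le2k\sigma$ for $0\le k\le n$. This holds for $k=0$.

Suppose it holds for $k-1$. A point $z$ slightly above $(2k-1)\sigma$ is farther than $\sigma$ from $y_0,\dots,y_{k-1}$. By (b), $y_k$ exists and is at most $z+\sigma$. Letting $z$ decrease to $(2k-1)\sigma$ proves the claim.

Property (a) now gives $\Lambda\ge h_n/\sigma$, which is Eq. (2). Finally, $h_n\ge\ln(n+1)\ge\ln[(1+\sqrt N)/2]$. ∎

Equation (3) is proved in Appendix B, and Theorem 2 in Appendix C.

*Spin-chain clocks.* In the single-excitation sector, the chains of Ref. [9] have a Hamiltonian clockwork and $\operatorname{rank}V=1$. By Eq. (4), $N\nu^2/\Gamma^2$ tends to zero along any such family as $\nu/\Gamma\to0$. The logarithmic exponent can tend to two, but the proportionality $N\propto\nu^{-2}$ cannot persist for any choice of couplings.

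The correction already matters for small systems. The 50-site chain of Ref. [9] has $\nu=1.22\times10^{-2}\,\Gamma$ and $N\approx362$. At this resolution Eq. (1) allows $N\approx6700$. Equation (2) gives $N<670$, because $\sqrt N>25$ implies $h_n\ge h_{13}>3.18$. That chain is thus within a factor of two of the best possible single-channel coherent clock.

*Achievability.* By Eq. (2), any clock with $N\ge\varepsilon\Gamma^2/\nu^2$ must have

$$\operatorname{tr}V+\kappa\ \ge\ \sqrt\varepsilon\,\Gamma\,\ln\frac{\sqrt\varepsilon\,\Gamma}{2\nu}.$$

Quadratic scaling therefore requires either many tick channels or a clockwork with a large contraction rate.

For unital clockworks, Theorem 2 locates the threshold. Quadratic scaling is possible exactly when $r$ is at least of order $\ln(\Gamma/\nu)$. Equation (1) can be asymptotically saturated exactly when $r/\ln(\Gamma/\nu)\to\infty$.

The term $\kappa$ cannot be dropped. Consider a classical ladder [3] of $k$ uncounted irreversible steps with total mean duration $t_0$, followed by one decay at rate $\Gamma$. It has $\operatorname{tr}V=\Gamma$ and $\sigma^2=\Gamma^{-2}+t_0^2/k$, so it approaches Eq. (1) as $k\to\infty$.

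Several questions remain. We have not determined the constant in the crossover region $r\asymp\ln(\Gamma/\nu)$. Our optimal clocks reset to a pure coherent state, whose thermodynamic cost we do not assess. Like Eq. (1), our bounds concern one waiting time. Correlated ticks can give a much larger long-time accuracy [12], which is a different quantity.

## Appendices

## A. The contraction rate of a clockwork

Write $\mathcal L=-i[H,\cdot]+\sum_\alpha\big(K_\alpha\cdot K_\alpha^\dagger-\frac12\{K_\alpha^\dagger K_\alpha,\cdot\}\big)$.

**Lemma 1.** *We have $0\le\kappa\le\sum_\alpha\operatorname{tr}K_\alpha^\dagger K_\alpha$. If $\mathcal L(\mathbb 1)=0$, then $\kappa=0$.*

*Proof.* The choice $A=\mathbb 1$ gives $\kappa\ge0$. For $A=\sum_ia_i|i\rangle\langle i|>0$, the Hamiltonian drops out of the trace, and

$$-\operatorname{tr}[A^{-1}\mathcal L^\dagger(A)]=\sum_{\alpha,i,j}|\langle j|K_\alpha|i\rangle|^2\Big(1-\frac{a_j}{a_i}\Big).$$

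Bounding the last factor by $1$ gives the upper bound. Bounding it by $\ln a_i-\ln a_j$ instead gives

$$\operatorname{tr}\Big[\ln A\sum_\alpha(K_\alpha^\dagger K_\alpha-K_\alpha K_\alpha^\dagger)\Big]=-\operatorname{tr}[\mathcal L(\mathbb 1)\ln A],$$

which vanishes for unital $\mathcal L$. ∎

## B. Proof of the logarithmic trade-off

### 1. Moment operators

We may assume that $E(t)$ decays exponentially. Otherwise, replace $V$ by $V+\epsilon\mathbb 1$, which multiplies $E(t)$ and $S(t)$ by $e^{-\epsilon t}$. The quantities $\mu,\sigma,\Gamma,\Lambda$ are continuous as $\epsilon\to0$, and the strict inequality $(2n-1)\sigma<\mu$ persists for small $\epsilon$. Both bounds therefore pass to the limit.

The operators $F(t)=-\dot E(t)=e^{t\mathcal G}(V)$ are positive. Their moments of order $0,1,2$ are $\mathbb 1,M,B$, and $M,B>0$. It follows that

$$U:=B-M^2=\int_0^\infty(t-M)F(t)(t-M)\,dt\ \ge\ 0.$$

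For real $z$, put $Q(z)=B-2zM+z^2$. Since $\operatorname{tr}[\rho(s)F(t)]$ is the density of $T$ at $s+t$,

$$\operatorname{tr}[\rho(s)Q(z)]=\mathbb E\big[(T-s-z)^2\,1_{T>s}\big]. \tag{B1}$$

**Lemma 2 (Sum rule).** $\sum_{j=1}^d2/y_j\le\Lambda$.

*Proof.* Integration by parts gives $\mathcal G(B)=-2M$. Hence

$$\sum_j\frac2{y_j}=2\operatorname{tr}(B^{-1}M)=-\operatorname{tr}[B^{-1}\mathcal L^\dagger(B)]+\operatorname{tr}V\le\kappa+\operatorname{tr}V.\qquad∎$$

**Lemma 3 (Covering).** *Every $z\in[\sigma,\mu]$ lies within $\sigma$ of one of $y_0,\dots,y_d$.*

*Proof.* We use a block version of the Gauss–Radau construction [13]. Let

$$Z=\begin{pmatrix}M^{1/2}\\U^{1/2}M^{-1/2}\end{pmatrix},\qquad ZZ^\dagger=\begin{pmatrix}M&U^{1/2}\\U^{1/2}&U^{1/2}M^{-1}U^{1/2}\end{pmatrix}.$$

Since $Z^\dagger Z=Y$, the spectrum of $ZZ^\dagger$ is $\{y_0,\dots,y_d\}$. For a unit vector $\psi$,

$$\langle\psi|Q(z)|\psi\rangle=\|(ZZ^\dagger-z)(\psi\oplus0)\|^2\ge\min_{0\le j\le d}(y_j-z)^2.$$

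Now take $s=\mu-z$. On the event $T\le s$ we have $(T-\mu)^2\ge z^2\ge\sigma^2$. Equation (B1) therefore gives

$$\operatorname{tr}[\rho(s)Q(z)]\le\sigma^2-\sigma^2\Pr(T\le s)=\sigma^2\operatorname{tr}\rho(s).$$

Since $\operatorname{tr}\rho(s)\ge e^{-\Gamma s}>0$, the least eigenvalue of $Q(z)$ is at most $\sigma^2$. ∎

### 2. The excess variance

The proof of Eq. (3) has three steps.

1. We express the excess variance $\delta^2=\sigma^2-\Gamma^{-2}$ as a distance from the ideal step profile of Ref. [2].
2. We show that conditional states separated in time by much more than $\delta$ are nearly orthogonal.
3. We deduce that the $y_j$ have density at least of order $1/\delta$, and apply the sum rule.

*Step (i).* Define $q(t)=e^{t\mathcal G}(\mathbb 1-V/\Gamma)$, so that $0\le q(t)\le\mathbb 1$. Put $g=S+\dot S/\Gamma$. Then $\operatorname{tr}[\rho(s)q(t)]=g(s+t)$, and $0\le g\le1$. Direct integration gives

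$$t_0:=\int_0^\infty g\,dt=\mu-\frac1\Gamma,\qquad 2\int_0^\infty tg\,dt=\mathbb E[T^2]-\frac{2\mu}\Gamma.$$

Consequently,

$$\delta^2=2\int_0^\infty tg\,dt-t_0^2=2\int_0^{t_0}(t_0-t)(1-g)\,dt+2\int_{t_0}^\infty(t-t_0)\,g\,dt. \tag{B2}$$

Both integrands are nonnegative, which recovers Eq. (1).

*Step (ii).*

**Lemma 4.** *For $0\le s<s'\le t_0$, we have $\operatorname{tr}[\rho(s)\rho(s')]\le\min\{1,\,6\delta^2/(s'-s)^2\}$.*

*Proof.* The overlap equals $\|\rho(s)^{1/2}\rho(s')^{1/2}\|_2^2\le1$. Insert $\mathbb 1=(\mathbb 1-q(t))+q(t)$ between the two factors. The triangle inequality and $\rho(s),\rho(s')\le\mathbb 1$ give

$$\operatorname{tr}[\rho(s)\rho(s')]\le2\,[1-g(s+t)+g(s'+t)].$$

Put $u=s'-s$ and $t=t_0-s-\tau$ with $0<\tau<u$. Multiply by $\tau(u-\tau)$ and integrate over $\tau$. The left side acquires the factor $u^3/6$. By Eq. (B2), the right side is at most

$$2u\int_0^u\big[\tau\,(1-g(t_0-\tau))+(u-\tau)\,g(t_0+u-\tau)\big]d\tau\le u\delta^2.\qquad∎$$

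*Step (iii).* Fix $z\in[4\sigma,2\mu/3]$ and let

$$X=\int_{\mu-3z/2}^{\mu-z/2}\rho(s)\,ds.$$

The range of integration lies in $[0,t_0]$, because $\sigma\ge1/\Gamma$. Lemma 4 gives $\operatorname{tr}X^2\le4\sqrt6\,\delta z\le10\,\delta z$. Chebyshev's inequality and Eq. (B1) give, respectively,

$$\operatorname{tr}X\ge z-\frac{4\sigma^2}{3z},\qquad\operatorname{tr}[XQ(z)]\le z\sigma^2+\frac{z^3}{12}.$$

Let $\Pi$ project onto the eigenspaces of $Q(z)\ge0$ with eigenvalue at most $z^2$. Then

$$\operatorname{tr}(X\Pi)\ge\operatorname{tr}X-\frac{\operatorname{tr}[XQ(z)]}{z^2}\ge z\Big(\frac{11}{12}-\frac{7\sigma^2}{3z^2}\Big)\ge\frac{3z}4.$$

We have $Q(z)-z^2=M^{1/2}(Y-2z)M^{1/2}$. By Sylvester's law of inertia, the rank of $\Pi$ is

$$n_Y(z):=\#\{j\ge1:y_j\le2z\}.$$

The Cauchy–Schwarz inequality $[\operatorname{tr}(X\Pi)]^2\le n_Y(z)\operatorname{tr}X^2$ now yields $\delta\,n_Y(z)\ge9z/160$. For $N\ge36$, Lemma 2 gives

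$$\delta\Lambda\ge\delta\sum_j\frac2{y_j}=\delta\int_0^\infty\frac{n_Y(z)}{z^2}\,dz\ge\frac9{160}\ln\frac{\mu}{6\sigma}\ge\frac1{36}\ln\frac N{36}.$$

Substituting this into $1/N=\nu^2(\Gamma^{-2}+\delta^2)$ proves Eq. (3). ∎

## C. Clocks that attain the bounds

### 1. A solvable family

Our clocks are wave packets that travel around a ring with absorbers, in the spirit of the Quasi-Ideal clock [3,14]. Damped trigonometric polynomials are also the standard ansatz for concentrated matrix-exponential distributions [15]. The additional task here is to control the norm and the rank of $V$.

Fix $b\in(2,3]$. Fix a real, even Schwartz function $\varphi$ with $\int\varphi^2=1$ whose Fourier transform is supported in $[-\frac12,\frac12]$. Put $v=\int t^2\varphi^2\,dt$. Smooth approximations of the Fourier profile $\cos\pi\omega$ bring $v$ arbitrarily close to $\pi^2$.

For large $L$, set

$$\gamma=\frac{b\ln L}{2L},\qquad\eta=e^{-2\gamma L}=L^{-b}.$$

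The Hilbert space consists of the functions $f(t)=e^{-\gamma t}P(t)$, where $P$ is an $L$-periodic trigonometric polynomial with frequencies in $[-\frac12,\frac12]$. Its dimension is $d\le L/2\pi+1$.

A *profile* is a positive measure $m$ on $[0,L/4]$ of mass $1-\eta$. It defines the inner product and the tick operator through

$$\|f\|_m^2=\int m(d\xi)\int_{-\xi}^\infty|f(t)|^2dt,\qquad\langle f,V_mf\rangle_m=\int|f(-\xi)|^2\,m(d\xi).$$

The no-tick evolution is the shift $f\mapsto f(\cdot+s)$. Differentiating the norm shows that its generator $D=\partial_t$ satisfies $D+D^\dagger=-V_m$. Hence $D=-iH-V_m/2$ with $H$ Hermitian. The eigenvalues of $D$ all have real part $-\gamma$, so

$$\operatorname{tr}V_m=2\gamma d. \tag{C1}$$

The initial state is $f_0(t)\propto\Phi(t-L/2)$, normalized, where

$$\Phi(t)=e^{-\gamma t}\sum_{k\in\mathbb Z}\varphi(t-kL).$$

It belongs to the space by Poisson summation. If $m$ has $r$ atoms $\xi_j$ of masses $m_j$, we take $J_jf=\sqrt{m_j}\,f(-\xi_j)\,f_0$. This is a Hamiltonian clock with at most $r$ channels that resets to $f_0$ after every tick.

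**Lemma 5.** *Let $\xi$ have the law $m/(1-\eta)$. As $L\to\infty$, uniformly in $m$,*

$$\mu=L/2+\mathbb E\xi+o(1),\qquad\sigma^2=v+\operatorname{Var}\xi+o(1).$$

*Proof.* Let $\zeta$ be independent of $\xi$, with density proportional to $\Phi^2$ on $[-3L/4,\infty)$. The tick time is distributed as $L/2+\zeta+\xi$, conditioned on being nonnegative.

On $[-3L/4,L/2]$ we have $e^{-\gamma t}\le L^b$. On this interval, the terms of $\Phi$ with $k\ne0$ are smaller than any power of $1/L$. So is the term with $k=0$ when $|t|>\sqrt L$. For $|t|\le\sqrt L$, the factor $e^{-\gamma t}$ tends to $1$ uniformly.

The relation $\Phi(t+L)^2=\eta\,\Phi(t)^2$ gives

$$\int_{L/2}^\infty(1+t^2)\,\Phi^2\,dt=O(L^{2-b})=o(1).$$

Thus $\mathbb E\zeta\to0$ and $\mathbb E\zeta^2\to v$.

The conditioning removes an event contained in $\{\zeta<-L/2\}$. Its probability is smaller than any power of $1/L$, and $|\zeta+\xi|\le L$ on it. Since $\mathbb E(\zeta+\xi)^2=O(L^2)$, the mean and variance change by $o(1)$. ∎

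We also need the norm as an integral over one period. Summing the geometric series over later periods gives

$$\|f\|_m^2=\int_{-L/2}^{L/2}|P|^2w\,dt,\qquad w(t)=e^{-2\gamma t}\big[\eta+m([-t,\infty))\big]. \tag{C2}$$

Extend $w$ periodically. It is continuous at $\pm L/2$. The function $\ln w$ decreases at rate $2\gamma$, apart from increases due to $m$ that total $\ln(1/\eta)$ per period. Hence $\sup w/\inf w\le L^b$.

Equation (C2) also shows that $w\ge\eta$. Since $|P|^2\le(d/L)\int_{-L/2}^{L/2}|P|^2$ and $d\le L$, we obtain

$$\sup|P|^2\le\eta^{-1}\|f\|_m^2. \tag{C3}$$

### 2. Few channels

Put $a=(b\ln L)/r$ and choose

$$\xi_j=e^{aj/b}-1,\qquad m_j=(1-e^{-a})\,e^{-aj},\qquad0\le j<r.$$

The total mass is $1-\eta$, and $\xi_{r-1}\le Le^{-a/b}$. This is therefore a profile for large $a$.

**Proposition 1.** *As $a\to\infty$, uniformly in $r\ge1$, these clocks satisfy*

$$\mu=L/2+o(1),\qquad\sigma^2=v+o(1),\qquad\Gamma\le(1+o(1))\,a/2\pi.$$

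*Proof.* We have $L\ge e^{a/b}\to\infty$ and $\mathbb E\xi^2\le2\sum_{j\ge1}e^{-aj(1-2/b)}\to0$. Lemma 5 gives the first two claims. For $r=1$, the third is Eq. (C1). For general $r$ we proceed in three steps.

*Step (a): one absorber.* Let $\theta(u)=1$ for $u\ge0$ and $\theta(u)=e^{-a}$ for $u<0$. We claim that every Schwartz function $G$ with frequencies in $[-W/2,W/2]$ obeys

$$(1-e^{-a})\,|G(0)|^2\le\frac{aW}{2\pi}\int|G|^2\,\theta\,du. \tag{C4}$$

The constant is the one familiar from Christoffel functions of weights with a jump [16].

Consider the functions $e^{-at/2\tau}P(t)$, where $P$ is $\tau$-periodic with frequencies in that band, with the norm of $L^2(0,\infty)$. As in Eq. (C1), the positive form $|f(0)|^2$ has trace at most $(a/\tau)(W\tau/2\pi+1)$. The same number bounds its norm. Applying this to $G_\tau=\sum_kG(\cdot+k\tau)$ gives

$$(1-e^{-a})\,|G_\tau(0)|^2\le\Big(\frac{aW}{2\pi}+\frac a\tau\Big)\int_0^\tau e^{-at/\tau}|G_\tau|^2dt.$$

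Split the integral at $\tau/2$ and shift its second half by $-\tau$. Letting $\tau\to\infty$ gives Eq. (C4).

*Step (b): comparison of weights.* The weight $w$ jumps by the factor $e^a$ at each point $t_j=-\xi_j$. With $w_j=w(t_j)$, the value just after the jump, we have

$$\langle f,V_mf\rangle_m=(1-e^{-a})\sum_jw_j|P(t_j)|^2.$$

We claim that, for all real $u$,

$$w_j\,\theta(u)\le(1+2|u|)^b\,w(t_j+u). \tag{C5}$$

- For $|u|\ge L/2$, this follows from $\sup w/\inf w\le L^b$.
- For $0\le u<L/2$, we have $w_j/w(t_j+u)\le L^{bu/L}\le(1+u)^b$, by concavity of the logarithm.
- For $-L/2<u<0$, let the jumps in $(t_j+u,t_j]$ be $t_j,\dots,t_{j+k}$. Then $w_j\theta(u)\le e^{ak}w(t_j+u)$, while $|u|\ge\xi_{j+k}-\xi_j\ge e^{ak/b}-1$.

For fixed $R$ and large $a$, all jump points are more than $2R$ apart. The factor $(1+2|u|)^b$ in Eq. (C5) can then be replaced by $e^{2\gamma R}$ for $|u|\le R$.

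*Step (c): summation.* Fix $\epsilon>0$. Choose a Schwartz function $\psi$ with $\psi(0)=1$, $|\psi|\le1$ and frequencies in $[-\epsilon/2,\epsilon/2]$. Apply Eq. (C4) to $G(u)=P(t_j+u)\psi(u)$, use step (b), and fold the integrals onto one period. This gives

$$\langle f,V_mf\rangle_m\le\frac{(1+\epsilon)a}{2\pi}\int_{-L/2}^{L/2}|P|^2w\sum_{j,k}\chi(t+kL-t_j)\,dt.$$

Here $\chi(u)=e^{2\gamma R}$ for $|u|\le R$, and $\chi(u)=(1+2|u|)^b|\psi(u)|^2$ otherwise.

The arguments of $\chi$ are more than $2R$ apart, so at most one lies in $[-R,R]$. The others contribute at most $\epsilon$ once $R$ is large, depending only on $\epsilon$ and $\psi$. Since $\gamma\to0$ and $\epsilon$ is arbitrary, the bound on $\Gamma$ follows. ∎

### 3. Many channels

Take $b=3$ and $12\ln L\le r\le L$, and put $\lambda=(12\ln L)/r\le1$. The measure

$$m^*(d\xi)=\lambda e^{-\lambda\xi}d\xi\quad\text{on }[0,r/4]$$

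is a profile. Let $m$ be its $r$-point Gauss quadrature. This measure has $r$ positive atoms in $[0,r/4]$, and it agrees with $m^*$ on polynomials of degree below $2r$.

**Proposition 2.** *For large $L$, the clock with profile $m$ satisfies*

$$\Gamma\le\lambda+4L^{-18},\qquad\sigma^2\le\lambda^{-2}+v+1,\qquad|\mu-L/2-\bar\xi|\le1,$$

*where $\bar\xi$ is the mean of $m^*/(1-\eta)$.*

*Proof.* Quadrature preserves the mean and the variance, and a truncated exponential law has variance at most $\lambda^{-2}$. Lemma 5 gives the last two claims.

For $m^*$, the bracket in Eq. (C2) equals $e^{\lambda t}$ on $[-r/4,0]$. Hence

$$\langle f,V_{m^*}f\rangle_{m^*}\le\lambda\|f\|_{m^*}^2.$$

It remains to bound the quadrature errors for the two integrands $|f(-\xi)|^2$ and $\int_{-\xi}^\infty|f|^2dt$. The first is the derivative of the second.

The polynomial $|P|^2$ has frequencies in $[-1,1]$, and $2\gamma\le1$. Bernstein's inequality and Eq. (C3) therefore bound the derivatives of order $2r$ of both integrands by $2^{2r}\eta^{-2}\|f\|_m^2$ on $[0,r/4]$. Their Taylor remainders about $r/8$ are at most

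$$\eta^{-2}\,\frac{(r/4)^{2r}}{(2r)!}\,\|f\|_m^2\le L^6(e/8)^{2r}\|f\|_m^2\le L^6e^{-2r}\|f\|_m^2\le L^{-18}\|f\|_m^2.$$

Replacing $m^*$ by $m$ thus changes each of the two quadratic forms by at most $2L^{-18}\|f\|_m^2$. This gives $\Gamma\le\lambda+4L^{-18}$. ∎

### 4. Proof of Theorem 2

*Step (i): upper bounds on the accuracy.* Every admissible clock has $\Lambda=\operatorname{tr}V\le r\Gamma$, so $\Lambda/\nu\le rx$.

If $N>x^2/\ln^2x$, then $h_n\ge(1-o(1))\ln x$, and Eq. (2) gives $N\le(1+o(1))\,r^2x^2/\ln^2x$. For smaller $N$ this bound holds trivially. This is the upper bound in Eq. (4).

If $N\ge x$, then Eq. (3) gives

$$\frac{x^2}N\ge1+\frac{\ln^2(x/36)}{(36r)^2}.$$

If $N<x$, then $x^2/N>x\ge1+\ln^2x$ for large $x$. Together these prove the left inequality in Eq. (5).

*Step (ii): $r\le24\ln x$.* Fix $\epsilon>0$, $b$ and $\varphi$. Choose $L$ such that

$$L\ln L=\frac{4\pi rx}{(1+\epsilon)b}.$$

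Then $\ln L\sim\ln x$ uniformly in $r$, and $(1+\epsilon)\,aL/4\pi=x$. If $(\ln x)/r$ is large enough, Proposition 1 gives $\Gamma\mu\le x$. As $(\ln x)/r\to\infty$, it also gives

$$N=(1+o(1))\frac{L^2}{4v}=(1+o(1))\,\frac{4\pi^2}{(1+\epsilon)^2b^2v}\cdot\frac{r^2x^2}{\ln^2x}.$$

Letting $\epsilon\to0$, $b\to2$ and $v\to\pi^2$ completes the proof of Eq. (4).

With the parameters held fixed, the same construction gives $N_r(x)\ge c_1r^2x^2/\ln^2x$ for $r\le c_2\ln x$, with absolute constants $c_1,c_2>0$. Since $N_r(x)$ is nondecreasing in $r$, this extends to $r\le24\ln x$ with a smaller $c_1$. The right inequality in Eq. (5) follows in this range.

*Step (iii): $24\ln x\le r\le x$.* With $\lambda$ and $\bar\xi$ as in Proposition 2, choose $L\ge r$ such that

$$\lambda\,(L/2+\bar\xi+2)=x.$$

A solution exists because the left side is continuous in $L$, is at most $12\ln r<x$ at $L=r$, and tends to infinity.

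The equation implies $\lambda L/2\le x\le\lambda L$. The first inequality gives $L\le x^2$, and hence

$$\lambda\le\frac{24\ln x}r\le1.$$

The second then gives $L\ge x$, and hence $\lambda\ge1/x\ge1/L$. Proposition 2 applies and yields

$$\Gamma\mu\le(\lambda+4L^{-18})\Big(\frac x\lambda-1\Big)\le x-\lambda+4L^{-17}\le x.$$

It also yields $\mu\ge x/\lambda-3$. Since $\lambda/x\le\min\{\lambda^2,1/x\}$,

$$\frac{x^2}N=\frac{x^2\sigma^2}{\mu^2}\le\frac{1+(v+1)\lambda^2}{(1-3\lambda/x)^2}\le1+C'\lambda^2\le1+C\,\frac{\ln^2x}{r^2}.$$

All clocks used in steps (ii) and (iii) are Hamiltonian reset clocks, which proves the last statement of the theorem. ∎

## References

1. P. Erker, M. T. Mitchison, R. Silva, M. P. Woods, N. Brunner and M. Huber, Phys. Rev. X **7**, 031022 (2017).
2. F. Meier, E. Schwarzhans, P. Erker and M. Huber, *Fundamental accuracy-resolution trade-off for timekeeping devices*, Phys. Rev. Lett. **131**, 220201 (2023), arXiv:2301.05173.
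3. M. P. Woods, R. Silva, G. Pütz, S. Stupar and R. Renner, PRX Quantum **3**, 010319 (2022).
4. Y. Yang and R. Renner, *Ultimate limit on time signal generation*, arXiv:2004.07857.
5. K. Prech *et al.*, Phys. Rev. X **15**, 031068 (2025).
6. H. Yunoki and Y. Hasegawa, *Design principles of efficient and precise quantum clocks*, arXiv:2612.25951.
7. R. Narula, *Precision of clocks that tick by emitting quanta*, arXiv:2612.43491.
8. F. Meier *et al.*, *Precision is not limited by the second law of thermodynamics*, Nat. Phys. **21**, 1147 (2025).
9. C. Nelmes, E. Schwarzhans, T. Apollaro, T. Spiller and I. D'Amico, *Approaching the limit of quantum clock precision*, arXiv:2604.22704.
10. R. M. Fano, J. Franklin Inst. **249**, 57 (1950).
11. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).
12. F. Meier, Y. Minoguchi, G. Blasi, G. Haack and M. Huber, *Exponential gain in clock precision using quantum correlated ticks*, arXiv:2601.10785.
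13. G. H. Golub, SIAM Rev. **15**, 318 (1973).
14. M. P. Woods, R. Silva and J. Oppenheim, Ann. Henri Poincaré **20**, 125 (2019).
15. G. Horváth, I. Horváth and M. Telek, arXiv:1901.08627; M. L. Battagliola and O. Peralta, arXiv:2604.26304.
16. A. Foulquié Moreno, A. Martínez-Finkelshtein and V. L. Sousa, Constr. Approx. **33**, 219 (2011).
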